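\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\def\C{\mathrm{C}}
\def\CH{\hat{\mathrm{C}}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Permutation representations of quasi-elementary groups]
{Tensor products and permutation representations of quasi-elementary groups}
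\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bartel and Dokchitser that determines
which multiples of an irreducible rational representation of a quasi-elementary
group are virtual permutation representations. It rests on one tensor product
identity, and needs neither Berz's theorem nor any computation of character
fields or Schur indices. We also recover their application to $\PSL_k(\F_p)$,
by counting points with trivial stabiliser.
\end{abstract}

\maketitle

\section{Introduction}
\label{sIntro}

A permutation representation of a finite group $G$ is defined over $\Q$, and a
representation defined over $\Q$ has a $\Q$-valued character. Passing to virtual
characters gives three lattices of equal rank,
$\Perm(G)\subseteq R_\Q(G)\subseteq\Char_\Q(G)$, and the finite abelian groups
\[
  \C(G)=\frac{R_\Q(G)}{\Perm(G)}\qquad\text{and}\qquad
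  \CH(G)=\frac{\Char_\Q(G)}{\Perm(G)}
\]
measure how much of the rational representation theory is missed by $G$-sets.

Ritter \cite{Ritter} and Segal \cite{Segal} showed that $\C(G)$ vanishes for
$p$-groups, whereas Serre's example $C_3\times Q_8$ has $\C(G)\ne\{1\}$
\cite[Exc.~13.4]{Serre}. Rasmussen \cite{Ras} treated nilpotent groups, and
Hambleton and Taylor \cite{HT} the `basic' quasi-elementary ones. Berz
\cite{Berz} proved that for metabelian and for supersoluble groups, $\Perm(G)$
has a basis made of multiples of the irreducible rational representations.
Induction theory reduces the general problem to quasi-elementary groups, and for
these Bartel and Dokchitser found the multiples
\cite[Theorem~1.1 and \S4]{BD}. Our aim is to give a simpler proof of their
result:

\begin{theorem}[see Theorem \ref{thm:main}]
\label{thm:intro}
Let $G=C\rtimes P$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$.
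An irreducible rational representation $\rho$ of $G$ has order
\[
  \frac{\dim\hat\psi\,\dim\hat\pi}{\dim\rho}
\]
in $\C(G)$. Here $\hat\psi$ is the only irreducible rational representation that
occurs in $\Res_C\rho$, and $\hat\pi$ has the least dimension among those that
occur in $\Res_P\rho$.
\end{theorem}

The proof in \cite{BD} starts from the theorems of Berz and of Ritter--Segal,
which express the order as a gcd of multiplicities. These are evaluated by
Clifford theory and a comparison of the Galois groups of several character
fields. Facts about Schur indices and character fields of $p$-groups then turn
the gcd into a minimum.

We observe instead that $\hat\psi$ extends to a summand $\lambda$ of $\Q[G/P]$,
and that
\[
  \lambda\otimes\Res_P\rho\;\cong\;\rho^{\oplus\dim\lambda},
\]
where $G$ acts on the second factor through $G/C=P$ (Lemma \ref{lem:key}). So for
every constituent $\sigma$ of $\Res_P\rho$, the product $\lambda\otimes\sigma$ is
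a multiple of $\rho$, and its dimension says which multiple. Products of this
kind span $\Perm(G)$, and the formula follows. Berz's theorem for these groups
comes out of the argument as well. The other ingredient is the Ritter--Segal
theorem, which is the case $C=\{1\}$. We include its proof in \S\ref{sBasic}, so
that Theorem \ref{thm:intro} depends on textbook results only. In \S\ref{sQE} we
prove the theorem, together with the two other expressions for the order given
in \cite{BD}.

In \S\ref{sPSL}, which is independent of \S\ref{sQE}, we shorten the proof of the
application to simple groups \cite[Theorem~1.2 and \S6]{BD}:

\begin{theorem}[see Theorem \ref{thm:psl} and Corollary \ref{cor:psl}]
If $k\ge4$ is even and $p$ is an odd prime, then $\CH(\PSL_k(\F_p))$ is
non-trivial. As $k$ and $p$ vary, $\C(\PSL_k(\F_p))$ and $\C(\SL_k(\F_p))$ have
elements of arbitrarily large $2$-power order.
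\end{theorem}

The matrices that we use there are adapted from \cite[\S6]{BD}. An elementary
congruence, of a kind familiar from the theory of Burnside rings, takes the place
of the $\Res\Ind$ formula of \cite[\S3]{BD} and of \cite[Proposition~5.2]{HT}.
The Brauer--Speiser theorem replaces Turull's determination of the Schur indices
of special linear groups \cite{Tur}.

\subsection*{Notation}

All groups are finite, and we identify representations with their characters.
We keep to the notation of \cite{BD}:

\smallskip
\begin{tabular}{lll}
$\Perm(G)$ & = & the $\Z$-span of the $\Q[G/H]$ for $H\le G$,\\
$R_\Q(G)$ & = & the $\Z$-span of the rational representations of $G$,\\
$\Char_\Q(G)$ & = & the virtual characters of $G$ with values in $\Q$,\\
$\mu(\alpha,\beta)$ & = & the multiplicity in $\beta$ of an irreducible rational
  representation $\alpha$.
\end{tabular}
\smallskip

\noindent
For a complex irreducible character $\chi$, we write $\tr\chi$ for the sum of its
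distinct Galois conjugates and $m(\chi)$ for its Schur index over $\Q$. Thus
$\hat\chi=m(\chi)\tr\chi$ is the irreducible rational representation that
contains $\chi$. The $\hat\chi$ form a basis of $R_\Q(G)$, and the $\tr\chi$ a
basis of $\Char_\Q(G)$.

\section{Basic facts}
\label{sBasic}

Every $f\in\Char_\Q(G)$ is constant on the generators of a cyclic subgroup
$D\le G$ \cite[\S13.1]{Serre}; we denote this value by $f(D)$. We use Frobenius
reciprocity and Clifford's theorem freely.

The following form of the Ritter--Segal theorem can be found in Bouc
\cite{Bouc}; see also Ford \cite{Ford}. The proof is the standard reduction to
groups of normal rank one, which goes back to Roquette.

\begin{theorem}[Ritter \cite{Ritter}, Segal \cite{Segal}]
\label{thm:RS}
Every non-trivial irreducible rational representation $\sigma$ of a $p$-group $P$
equals $\Q[P/S]-\Q[P/T]$ for some $S<T\le P$ with $[T:S]=p$. In particular,
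$\Perm(P)=R_\Q(P)$, and $\dim\sigma$ is $p-1$ times a power of $p$.
\end{theorem}

\begin{proof}
Differences of this shape are preserved by inflation and induction, so we may
assume that $\sigma$ is faithful and not induced from a rational representation
of a proper subgroup. By Clifford's theorem, its restriction to an abelian normal
subgroup is then isotypic, so all such subgroups are cyclic. A $p$-group with
this property is cyclic, generalised quaternion, dihedral or semi-dihedral
\cite[Theorem~5.4.10]{Gor}.

Let $A\le P$ be cyclic of largest order, and $Z\le A$ the subgroup of order $p$,
which is central in $P$. As $\sigma^Z=0$, the action of $A$ makes $\sigma$ a
vector space over $L=\Q(\zeta_{|A|})$. Let $S$ be trivial in the first two cases
and non-central of order $2$ in the last two, and put $T=SZ$. A non-central
involution cannot act as $-1$, so $\sigma^S\ne0$, while $\sigma^T=0$. Hence
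$\sigma$ occurs in the kernel of $\Q[P/S]\to\Q[P/T]$.

Unless $P$ is quaternion, this kernel has dimension $[L:\Q]$, and so equals
$\sigma$. In the quaternion case it has dimension $2[L:\Q]$, and we have to
exclude $\sigma=L$. If that held, an element $y\notin A$ would act as
$v\mapsto u\bar v$ for some $u\in L$. But $y^2$ acts as $-1$, and $u\bar u=-1$ is
impossible.
\end{proof}

\section{Quasi-elementary groups}
\label{sQE}

In this section $G=C\rtimes P$, where $P$ is a $p$-group and $C$ is cyclic of
order prime to $p$. We regard representations of $P$ also as representations of
$G$ on which $C$ acts trivially.

We begin with the usual decomposition along the subgroups of $C$. Each $D\le C$
is the kernel of exactly one irreducible rational representation of $C$. Say that
a rational representation of $G$ has \emph{type} $D$ if its restriction to $C$ is
a multiple of that one. Since every $D$ is normal in $G$, the $C$-isotypic
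components of a rational representation of $G$ are $G$-stable. In particular,
each irreducible one has a type.

Let $\lambda_D$ be the component of type $D$ of $\Q[G/P]$. As $C$ acts regularly
on $G/P$, the restriction $\Res_C\lambda_D$ is irreducible over $\Q$. Taking
$D$-invariants of $\Q[G/P]$, or tensoring it with a rational representation
$\sigma$ of $P$, we get
\begin{equation}
\label{eq:lambda}
  \Q[G/DP]=\sum_{D\le E\le C}\lambda_E,\qquad\quad
  \Ind_P^G\sigma=\sum_{E\le C}\lambda_E\otimes\sigma,
\end{equation}
where $\lambda_E\otimes\sigma$ has type $E$.

\begin{lemma}
\label{lem:span}
$\Perm(G)$ is the $\Z$-span of the $\lambda_D\otimes\sigma$, for $D\le C$ and
$\sigma$ an irreducible rational representation of $P$.
\end{lemma}

\begin{proof}
By Sylow's theorem, the subgroups of $G$ are, up to conjugacy, the groups $DS$
with $D\le C$ and $S\le P$. The natural map $G/DS\to G/DP\times G/CS$ is a
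bijection, so
\[
  \Q[G/DS]=\Q[G/DP]\otimes\Q[P/S].
\]
The first factors have the same span as the $\lambda_D$, because the relations
\eqref{eq:lambda} between them are unitriangular. The second factors span
$R_\Q(P)$ by Theorem \ref{thm:RS}.
\end{proof}

\begin{lemma}
\label{lem:key}
If $\rho$ is a rational representation of $G$ of type $D$, then
\[
  \lambda_D\otimes\Res_P\rho=(\dim\lambda_D)\,\rho.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be the set of one-dimensional complex characters of $C$ with kernel
$D$. These are the constituents of $\Res_C\lambda_D$ and of $\Res_C\rho$, and
$|\Psi|=\dim\lambda_D$. The $p'$-part of an element of $G$ lies in $C$, and its
$p$-part can be conjugated into $P$. So it is enough to show that
\[
  \lambda_D(cx)\,\rho(x)=|\Psi|\,\rho(cx)
  \qquad\text{for commuting $c\in C$ and $x\in P$.}
\]

If $x$ acts non-trivially on $C/D$, then it fixes no element of $\Psi$. So $cx$
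moves every $C$-eigenspace in the complexifications of $\lambda_D$ and of $\rho$,
and both sides vanish.

Otherwise $x$ acts trivially on $G/DP$, so $\lambda_D(cx)=\lambda_D(c)$ by
\eqref{eq:lambda}. Let $a$ run over $(\Z/|C|\Z)^\times$. The elements $c^ax$ all
generate $\langle c\rangle\times\langle x\rangle$, so $\rho(cx)=\rho(c^ax)$. The
average of the $c^a$ acts on every $C$-eigenspace of $\rho$ as the same scalar,
namely $\frac1{|\Psi|}\sum_{\psi\in\Psi}\psi(c)=\lambda_D(c)/|\Psi|$. Averaging
over $a$ therefore gives $\rho(cx)=\lambda_D(c)\rho(x)/|\Psi|$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\rho$ be an irreducible rational representation of $G=C\rtimes P$, and
$n_\rho$ its order in $\C(G)$. Let $\psi$ be a complex irreducible constituent of
$\Res_C\rho$, and let $\hat\pi$ have the least dimension among the irreducible
rational constituents of $\Res_P\rho$.
\begin{enumerate}
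\item[(a)] We have
\[
  n_\rho=\mu(\rho,\Ind_P^G\hat\pi)=\frac{\dim\hat\psi\,\dim\hat\pi}{\dim\rho},
\]
and as $\rho$ varies, the $n_\rho\rho$ form a basis of $\Perm(G)$.
\item[(b)] Let $K$ be the stabiliser of $\psi$ in $P$. Choose complex irreducible
constituents $\pi$ of $\hat\pi$, $\xi$ of $\Res_K\pi$, and $\tau$ of $\rho$, with
$\pi$ occurring in $\Res_P\tau$. Then
\[
  n_\rho=\frac{m(\pi)}{m(\tau)}\,\langle\xi,\Res_K\pi\rangle\cdot
  \#\{\text{Galois conjugates $\pi'$ of $\pi$}\mid\xi\subset\Res_K\pi'\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $D$ be the type of $\rho$, so that $\Res_C\lambda_D=\hat\psi$. By
\eqref{eq:lambda} and Frobenius reciprocity, a generator $\lambda_E\otimes\sigma$
from Lemma \ref{lem:span} contains $\rho$ if and only if $E=D$ and $\sigma$
occurs in $\Res_P\rho$. In that case it is a subrepresentation of
$\lambda_D\otimes\Res_P\rho$, and hence a multiple of $\rho$ by Lemma
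\ref{lem:key}. Comparing dimensions, we find
\begin{equation}
\label{eq:mult}
  \lambda_D\otimes\sigma=\mu(\rho,\Ind_P^G\sigma)\,\rho
  =\frac{\dim\hat\psi\,\dim\sigma}{\dim\rho}\,\rho.
\end{equation}
This holds for all $\rho$, so each generator of $\Perm(G)$ is a multiple of a
single irreducible rational representation. It follows that
$\Perm(G)=\bigoplus_\rho\Z\,n_\rho\rho$, and that $n_\rho$ is the gcd of the
coefficients in \eqref{eq:mult} over the constituents $\sigma$ of $\Res_P\rho$.
By Theorem \ref{thm:RS}, each $\dim\sigma$ belongs to the sequence
$1,\ p-1,\ (p-1)p,\ (p-1)p^2,\dots$, in which every term divides the next. So the
gcd is attained at $\sigma=\hat\pi$.

(b) This rewrites $\mu(\rho,\Ind_P^G\hat\pi)$ in terms of complex characters, and
here we follow \cite[\S4]{BD}. Let $W$ be a non-zero $C$-eigenspace of $\tau$.
Its stabiliser is $CK$, since Galois conjugates of $\psi$ have the same
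stabiliser. By Clifford's theorem $\tau=\Ind_{CK}^GW$, so
$\Res_P\tau=\Ind_K^PW$, and $W$ is irreducible under $K$ because $C$ acts on it
by scalars. By reciprocity $W$ occurs in $\Res_K\pi$, so it is $P$-conjugate to
$\xi$. Thus $\Res_P\tau=\Ind_K^P\xi$, and
\[
  m(\tau)\,n_\rho=\langle\tau,\Ind_P^G\hat\pi\rangle
  =\langle\xi,\Res_K\hat\pi\rangle
  =m(\pi)\sum_{\pi'}\langle\xi,\Res_K\pi'\rangle,
\]
the sum being over the Galois conjugates of $\pi$. As $K$ is normal in $P$, all
constituents of $\Res_K\pi$ have multiplicity $\langle\xi,\Res_K\pi\rangle$, and
so do those of its Galois conjugates. This is therefore the value of every
non-zero term.
\end{proof}

\begin{remark}
Part (a) determines both quotients:
\[
  \C(G)\cong\bigoplus_\rho\Z/n_\rho\Z,\qquad\quad
  \CH(G)\cong\bigoplus_{\rho=\hat\tau}\Z/m(\tau)n_\rho\Z.
\]
For instance, let $\rho$ be the algebra of rational quaternions, with $Q_8$
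acting by multiplication on the left and $C_3$ on the right. Then
$n_\rho=2\cdot4/4=2$, which is Serre's example.
\end{remark}

\section{$\PSL_k(\F_p)$}
\label{sPSL}

We will bound $\CH(G)$ from below by testing explicit class functions against a
congruence. In the first two lemmas, $G$ is any finite group.

\begin{lemma}
\label{lem:cong}
Let $A=\langle g\rangle\le G$ have square-free order, and let $x\in N_G(A)$ have
order $2^N$, with $\langle x\rangle\cap A\ne\{1\}$. If $f\in\Perm(G)$ vanishes on
all proper subgroups of $A$, then $2^N$ divides $f(g)$.
\end{lemma}

\begin{proof}
First let $f$ be the character of an arbitrary finite $G$-set. By
inclusion--exclusion, the number of points with trivial stabiliser in $A$ is
\[
  \sum_{D\le A}(-1)^{\omega(D)}f(D),
\]
where $\omega(D)$ is the number of primes dividing $|D|$. The group
$\langle x\rangle$ permutes these points, and it does so freely, since its only
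involution lies in $A$. So the sum is divisible by $2^N$, and by linearity this
remains true on all of $\Perm(G)$. For $f$ as in the statement, the sum is
$\pm f(g)$.
\end{proof}

\begin{lemma}
\label{lem:fg}
For $g\in G$, let $f_g$ take the value $|Z_G(g)|$ on the conjugates of the
generators of $\langle g\rangle$, and $0$ elsewhere. Then $f_g\in\Char_\Q(G)$.
\end{lemma}

\begin{proof}
For irreducible $\chi$, the inner product $\langle\chi,f_g\rangle$ is the sum of
the values of $\chi$ on the conjugacy classes in the support of $f_g$. This
algebraic integer is Galois invariant, so it lies in $\Z$.
\end{proof}

Write $\ord_2$ for the $2$-adic valuation.

\begin{theorem}
\label{thm:psl}
Let $k\ge4$, let $p$ be a prime, and put $r=\min(\ord_2k,\ord_2(p-1))$. For
$G=\PSL_k(\F_p)$ and for $G=\SL_k(\F_p)$, the exponent of $\CH(G)$ is a multiple
of $2^r$.
\end{theorem}

\begin{proof}
Taking invariants under a normal subgroup $Z$ sends $\Q[G/H]$ to $\Q[G/ZH]$, so
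inflation is injective on $\C$ and on $\CH$. We may therefore take
$G=\PSL_k(\F_p)$. We may also assume that $r\ge1$, so $k$ is even and $p$ is odd.
Put
\[
  E=\F_{p^{k-2}},\qquad n=\ord_2(p-1),\qquad N=\ord_2|E^\times|>n.
\]
Identify $\F_p^k$ with $\F_p^2\oplus E$, and write $(M,e)$ for the block matrix
made of $M\in\GL_2(\F_p)$ and of multiplication by $e\in E^\times$. Its
determinant is $\det M\cdot\Nm e$, where the norm $\Nm:E^\times\to\F_p^\times$ is
onto. Choose $u\in E^\times$ of order $2^N$, and set
\[
  J=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
  x=\bigl(\diag(\Nm u^{-1},1),\,u\bigr),\qquad z=(1,-1).
\]
Then $x^{2^{N-1}}=z$, so $x$ has order $2^N$ in $G$.

Consider matrices $g=(J^a,e)$ with $p\nmid a$, $e\ne1$ and $\Nm e=1$. The group
$\langle g\rangle=\langle(J,1)\rangle\times\langle(1,e)\rangle$ embeds in $G$ and
is normalised by $x$. The only non-trivial Jordan block of $g$ has eigenvalue
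$1$. Hence, if $y\in\GL_k(\F_p)$ conjugates one such matrix to a scalar multiple
of another, then the scalar is $1$; and as $1$ is not an eigenvalue on $E$, the
matrix $y$ is block diagonal. In particular, the centraliser of $g$ in
$\GL_k(\F_p)$ has order $p(p-1)|Z_{\GL(E)}(e)|$. The determinant maps it onto
$\F_p^\times$, so
\begin{equation}
\label{eq:cent}
  |Z_G(g)|=\frac{p\,|Z_{\GL(E)}(e)|}{\gcd(k,p-1)}.
\end{equation}

\textbf{Case A:} $k>4$ or $p\equiv1\pmod4$. By Zsigmondy's theorem \cite{Zsi},
for odd $p$ and $d\ge2$ there is a prime modulo which $p$ has order $d$, unless
$d=2$ and $p+1$ is a power of $2$. Let $l$ be such a prime for $d=k-2$, and let
$w\in E^\times$ have order $l$. Then $E=\F_p(w)$, and since $l\nmid p-1$, the
prime $l$ is odd and $\Nm w=1$. The element $g=(J,-w)$ has order $2pl$, and
$z\in\langle g\rangle$. As $Z_{\GL(E)}(-w)=E^\times$, equation \eqref{eq:cent}
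gives $\ord_2f_g(g)=N-r$. By Lemma \ref{lem:cong}, a multiple $tf_g$ can lie in
$\Perm(G)$ only if $2^r\mid t$.

\textbf{Case B:} $k=4$ and $p\equiv3\pmod4$, so $r=1$. Let $i\in E$ be a square
root of $-1$; it has norm $1$. Put $h=(J,i)$ and $g=h^2=(J^2,-1)$, of orders $4p$
and $2p$. Again $z\in\langle g\rangle$, and \eqref{eq:cent} gives
$|Z_G(g)|=p\,|\GL_2(\F_p)|/2$, which has valuation $N$.

The generators $(J^a,\pm i)$ of $\langle h\rangle$ are conjugate in
$\GL_4(\F_p)$. They are conjugate in $G$ too, as the centraliser of $h$ has
elements of every determinant. The same then holds for the generators of
$\langle g\rangle$. So for every irreducible $\chi$, the values
$\chi(g)=\langle\chi,f_g\rangle$ and $\chi(h)=\langle\chi,f_h\rangle$ are
integers. They have the same parity, because
$\chi(h)^2-\chi(h^2)=2\,(\Lambda^2\chi)(h)$. Hence $f=\frac12(f_g+f_h)$ lies in
$\Char_\Q(G)$. It vanishes on the proper subgroups of $\langle g\rangle$ and
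$\ord_2f(g)=N-1$, so it has even order in $\CH(G)$ by Lemma \ref{lem:cong}.
\end{proof}

\begin{corollary}
\label{cor:psl}
If $r\ge2$ in Theorem \ref{thm:psl}, then the exponent of $\C(G)$ is a multiple
of $2^{r-2}$. In particular, its $2$-part is unbounded in both families.
\end{corollary}

\begin{proof}
As before, take $G=\PSL_k(\F_p)$. We are in Case A, and $N=n+1$ because
$p\equiv1$ and $k-2\equiv2\pmod4$. Put
\[
  A=\langle g\rangle,\qquad
  H=\langle g,x\rangle=C_l\times(C_p\rtimes\langle x\rangle).
\]
Since $\Nm u$ has order $2^n$, the group $\langle x\rangle$ acts on $C_p$ with
kernel $\langle z\rangle$. So $Z_H(g)=A$ has index $2^n$ in $H$. The irreducible
characters of $C_p\rtimes\langle x\rangle$ of degree greater than $1$ are induced
from the normal subgroup $C_p\times\langle z\rangle$. This subgroup is inverted
by $x^{2^{n-1}}$, so they are real-valued. By the Brauer--Speiser theorem (see
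\cite{Fein}), a real-valued irreducible character has Schur index at most $2$.
Multiplying by a character of $C_l$ does not increase the Schur index, so
$2\Char_\Q(H)\subseteq R_\Q(H)$.

Let $f'$ be the function that Lemma \ref{lem:fg} attaches to $g$ in the group
$H$. It equals $|A|$ on the generators of $A$ and $0$ elsewhere. Then
$f=2\Ind_H^Gf'$ lies in $R_\Q(G)$, vanishes on the proper subgroups of $A$, and
has $f(g)=2^{1-n}|N_G(A)|$. The elements of $N_G(A)$ are block diagonal, and send
$w$ to a power of $w$ with the same minimal polynomial. So $N_G(A)/Z_G(g)$ embeds
in $\Aut(C_p)\times\Gal(E/\F_p)$, of order $(p-1)(k-2)$, and
\[
  \ord_2f(g)\le(1-n)+(N-r)+(n+1)=N-r+2.
\]
By Lemma \ref{lem:cong}, the order of $f$ in $\C(G)$ is a multiple of $2^{r-2}$.
Finally, every $r\ge2$ occurs: take $k=2^r$ and a prime $p\equiv1\pmod{2^r}$.
\end{proof}

\end{document}
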